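# Projective modules over twisted multipullback quantum spheres and projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajac, Nest, Pask, Sims and Zieliński computed the K-groups of the θ-twisted multipullback quantum spheres and projective spaces. We classify all finitely generated projective modules over these algebras up to isomorphism, in every dimension and for every θ. The ordered K₀-group of the projective space is the group of integer-valued polynomials of degree at most N, ordered by eventual positivity. The isomorphism classification, in contrast, depends on θ. We find the exact rank at which cancellation begins, and show that each stable class of smaller positive rank contains infinitely many modules. This answers two questions of Sheu.

## 1. Introduction

Fix $N\ge1$, put $I=\{0,\dots,N\}$, let $\theta$ be a real antisymmetric $I\times I$ matrix, and put $\lambda_{ij}=e^{2\pi i\theta_{ij}}$. By [HNPSZ], the sphere algebra $S=C(S^{2N+1}_{H,\theta})$ is the universal C\*-algebra generated by isometries $s_0,\dots,s_N$ with

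$$s_is_j=\lambda_{ij}s_js_i,\qquad s_i^*s_j=\bar\lambda_{ij}s_js_i^*\quad(i\ne j),\qquad \prod_{i\in I}(1-s_is_i^*)=0. \tag{1}$$

The *gauge action* of $\mathbb T^I$ rescales the generators. The fixed-point algebra of the diagonal circle $U(1)$ is $P=C(\mathbb P^N_\theta(\mathcal T))$. The spectral subspaces $L_m\subset S$ of this circle are the line bundles over $P$. Throughout, *module* means finitely generated projective left module.

### Previous results

* The main theorem of [HNPSZ] gives $K_0(S)=\mathbb Z[1]\cong\mathbb Z$, $K_1(S)\cong\mathbb Z$, $K_0(P)\cong\mathbb Z^{N+1}$ and $K_1(P)=0$. For $\theta=0$, it also shows that the $L_m$ are pairwise stably non-isomorphic.
* For $\theta=0$, D'Andrea, Hajac, Maszczyk and Zieliński [DHMZ] obtained a basis of line bundles and the Atiyah–Todd relations in $K_0(P)$.
* For $\theta=0$, Sheu classified the $P$-modules when $N=1$ [Sh1]. For general $N$ he identified a large part of the positive cone of $K_0(P)$, and proved that $S$-modules of rank greater than $\lfloor N/2\rfloor+3$ are free [Sh2]. The connected stable rank estimate recorded in [Sh2, Proposition 2] in fact gives freeness in rank at least $(N+1)/2$.
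* Bhatt and Saurabh [BS] studied representations and K-stability of the corresponding twisted Toeplitz algebras.

In the introduction of [Sh2], Sheu asks whether cancellation holds in low rank and whether twisting produces new phenomena.

### New results

Let $\mathrm{Pol}_N$ be the group of integer-valued polynomials of degree at most $N$ in a variable $k$.

**Theorem A.** *For every $\theta$ there is an isomorphism $\chi:K_0(P)\to\mathrm{Pol}_N$ with*
$$\chi[L_m]=\binom{k-m+N}{N}.$$
*A class is represented by a nonzero module if and only if its polynomial has positive leading coefficient.*

Thus $K_0(P)$ is totally ordered. For all $\theta$, the $L_m$ are pairwise stably non-isomorphic and any $N+1$ consecutive ones form a basis.

From now on $A=S^G$, where $G=\{1\}$ or $U(1)$, so that $A=S$ or $P$. For $\emptyset\ne F\subset I$, let $B_F$ be the $G$-fixed subalgebra of the noncommutative torus generated by unitaries $u_i$ $(i\in F)$ with $u_iu_j=\lambda_{ij}u_ju_i$. It is itself a noncommutative torus, of dimension $d_F$, with canonical trace $\tau_F$.

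| $A$ | $d_F$ | $B_F$ is called *rational* when |
|---|---|---|
| $S$ | $\lvert F\rvert$ | $\theta_{ij}\in\mathbb Q$ for all $i,j\in F$ |
| $P$ | $\lvert F\rvert-1$ | $\theta_{ij}+\theta_{jl}+\theta_{li}\in\mathbb Q$ for all $i,j,l\in F$ |

Put $B=B_I$ and $d=d_I$. The assignment $s_i\mapsto u_i$ gives the symbol map $\sigma:A\to B$. We shall see that $\sigma_*x=r[1]$ for every $x\in K_0(A)$. The integer $r$ is the *rank* of $x$.

**Theorem B.** *Let $x\in K_0(A)$ have rank $r\ge1$, and let $\mathcal M(x)$ be the set of isomorphism classes of modules of class $x$.*

1. *If $B$ is not rational, $\mathcal M(x)$ has exactly one element.*
2. *If $B$ is rational, let $q$ be the dimension of its irreducible representations. Then $\mathcal M(x)$ has exactly one element if $2rq\ge d$, and is infinite if $2rq<d$.*
3. *If $B$ is commutative, in particular if $\theta=0$, then $\mathcal M(x)$ is in bijection with the homotopy set $[\mathbb T^d,U/U(r)]$, where $U=\varinjlim U(n)$. For $r=1$ this set is $\mathbb Z^{2^{d-1}-d}$.*

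For example, the untwisted 5-sphere has infinitely many stably free modules of rank one. As soon as one $\theta_{ij}$ is not an integer, all its modules of positive rank are free.

**Corollary.** *For every $\theta$, we have $\bigoplus_{i=1}^rL_{a_i}\cong\bigoplus_{i=1}^rL_{b_i}$ if and only if $\sum_ia_i^j=\sum_ib_i^j$ for $j=1,\dots,N$.*

There are also many modules of rank zero. To describe them, call a nonempty family $\Delta$ of subsets of $I$ a *complex* if it is closed under taking subsets. Its maximal members are its *facets*.

Let $D$ be the closed unit disc and $X=\partial(D^I)/G$. This is $S^{2N+1}$ or $\mathbb CP^N$. Let $X_F$ be the set where $|z_i|=1$ exactly for $i\in F$. Then
$$X_F\cong(\mathbb T^F/G)\times\mathring D^{\,I\setminus F},$$
where for $G=U(1)$ we normalise $z_{\min F}=1$. The set $U_\Delta=\bigcup_{F\in\Delta}X_F$ is open in $X$, and $X_F$ is closed in it when $F$ is a facet. For a facet $F$ we therefore have a map on compactly supported K-theory
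$$\rho_F:K^*(U_\Delta)\to K^*(X_F)\cong K^*(\mathbb T^F/G)\cong K_*(B_F).$$
It is restriction, followed by Bott periodicity and Elliott's isomorphism [El] along the path $t\theta$; see Section 5. For a $B_F$-module $E$, let $\Gamma(E)\subset K_1(B_F)$ be the subgroup of classes of automorphisms of $E$.

**Theorem C.** *Every nonzero $A$-module $M$ has the following invariants: a complex $\Delta\neq\{\emptyset\}$, called its support; a class $x(M)\in K^0(U_\Delta)$; and a nonzero $B_F$-module $M_F$ for each facet $F$. Fix a complex $\Delta\ne\{\emptyset\}$.*

1. *A family $(x,(E_F))$, with all $E_F\ne0$, arises from a module with support $\Delta$ if and only if $\rho_Fx=[E_F]$ for every facet $F$.*
2. *In that case, the isomorphism classes of modules with these invariants are in bijection with*
$$\operatorname{coker}\Big(K^1(U_\Delta)\xrightarrow{(\rho_F)}\bigoplus_{F\text{ facet}}K_1(B_F)/\Gamma(E_F)\Big).$$
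3. *Suppose that for each facet $F$, either $B_F$ is not rational or $d_F\le2$. Then $M\mapsto x(M)$ is a bijection from the isomorphism classes with support $\Delta$ onto*
$$\{x\in K^0(U_\Delta):\tau_F(\rho_Fx)>0\text{ for every facet }F\}.$$

Direct sums correspond to taking unions of supports and adding the classes $x(M)$ after extension by zero. For almost every $\theta$, part 3 applies to every $\Delta$ and so describes the entire monoid of modules. At rational facets the answer involves vector bundles on ordinary tori, and Theorem B(3) shows that this classical input is unavoidable. Section 8 gives explicit lists for $N\le2$.

## 2. The strata

Put $\varepsilon_i=1-s_is_i^*$, and for $F\subset I$ put
$$e_F=\prod_{i\notin F}\varepsilon_i.$$
These projections are gauge invariant, with $e_\emptyset=0$ and $e_I=1$. Let $A_F$ be the closed ideal of $A$ generated by $e_F$, and let $A_\Delta=\sum_{F\in\Delta}A_F$. For $F\neq\emptyset$, write $\partial F$ for the complex of proper subsets of $F$. The *stratum* of $F$ is $Q_F=A_F/A_{\partial F}$.

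**Lemma 1.**

(a) *$A_F=(S_F)^G$ and $A_E\cap A_F=A_{E\cap F}$.*

(b) *The full corner $e_FQ_Fe_F$ is equivariantly isomorphic to $B_F$. The only gauge-invariant ideals of $Q_F$ are $0$ and $Q_F$.*

(c) *$A$ has finite nuclear dimension.*

*Proof.* (a) Write $s^\mu=s_0^{\mu_0}\cdots s_N^{\mu_N}$ and $s^{*\nu}=(s^\nu)^*$. The elements $s^\mu s^{*\nu}$ span a dense subspace of $S$. We have $\varepsilon_is_i=0$, and $\varepsilon_i$ commutes with $s_j$ for $j\ne i$. Hence
$$e_Es^\mu s^{*\nu}e_F=\begin{cases}s^\mu e_{E\cap F}s^{*\nu}&\text{if }\operatorname{supp}\mu\subset E\text{ and }\operatorname{supp}\nu\subset F,\\0&\text{otherwise.}\end{cases}\tag{2}$$
This gives $S_E\cap S_F=S_{E\cap F}$.

The same relations show that $S_F$ is the closed span of the elements $s^\mu e_Fs^{*\nu}$. Its $U(1)$-fixed part is the closed span of those with $|\mu|=|\nu|$. If $|\mu|=|\nu|=k$ and $i\in F$, then
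$$s^\mu e_Fs^{*\nu}=(s^\mu s_i^{*k})\,e_F\,(s_i^ks^{*\nu})\in P_F.$$
This proves (a).

(b) By (2), $e_FSe_F$ is generated by the isometries $s_ie_F$, $i\in F$. Their defect projections are $e_{F\setminus\{i\}}$, so they become unitary in the stratum. For $A=S$ we obtain an equivariant surjection $B_F\to e_FQ_Fe_F$.

To see that it is nonzero, represent $S$ on $\ell^2(\mathbb Z^F\times\mathbb N^{I\setminus F})$ by
$$s_i\xi_\mu=\Big(\prod_{j<i}\lambda_{ij}^{\mu_j}\Big)\xi_{\mu+\delta_i}.\tag{3}$$
This representation kills $S_{\partial F}$ but not $e_F$.

The gauge-fixed algebra of $B_F$ is $\mathbb C$, for either choice of $G$. By averaging, $B_F$ has no nontrivial invariant ideals. So the surjection is an isomorphism, and taking fixed points gives the case $A=P$. The claim about ideals of $Q_F$ follows because $e_F$ is full and invariant.

(c) Each $B_F$ is a quotient of the C\*-algebra of a finitely generated nilpotent group. Such group algebras have finite nuclear dimension [EM]. This property passes to quotients, stabilisations, hereditary subalgebras and extensions [WZ]. By (4) below, $A$ has a finite composition series with subquotients $Q_F$. ∎

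Ideals of a C\*-algebra form a distributive lattice, so (a) gives $A_\Delta\cap A_{\Delta'}=A_{\Delta\cap\Delta'}$. Let $\Delta^\circ$ be $\Delta$ with its facets removed. For $\Delta\ne\{\emptyset\}$ and a facet $F$, it follows that
$$A_\Delta/A_{\Delta\setminus\{F\}}=Q_F,\qquad A_\Delta/A_{\Delta^\circ}=\bigoplus_{F\text{ facet}}Q_F.\tag{4}$$

## 3. Supports and stability

We identify isomorphism classes of modules with Murray–von Neumann classes of projections in $A\otimes\mathcal K$. For such a projection $p$ and an ideal $L\subset A$, we abbreviate $p(L\otimes\mathcal K)p$ to $pLp$.

Let $L(p)\subset A$ be the ideal such that $p$ generates $L(p)\otimes\mathcal K$. Since $\mathbb T^I$ is connected, every gauge translate of $p$ is homotopic, hence equivalent, to $p$. Therefore $L(p)$ is gauge invariant.

**Lemma 2.**

(a) *Every bounded trace on $e_FAe_F$ vanishes on $e_FA_{\partial F}e_F$.*

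(b) *For every projection $p\in A\otimes\mathcal K$, every nonzero quotient of $pAp$ has a tracial state.*

*Proof.* (a) Let $\tau$ be a bounded trace and $E\subsetneq F$. If $\tau(e_E)=0$, then $\tau$ vanishes on the ideal $e_FA_Ee_F$ that $e_E$ generates in $e_FAe_F$. We prove $\tau(e_E)=0$ by induction on $|E|$. The case $E=\emptyset$ is trivial.

Otherwise choose $i\in E$ and $j\in F\setminus E$, and put $v_k=s_j^ks_i^{*k}e_E\in e_FPe_F$. The projections $v_kv_k^*=s_j^ke_Es_j^{*k}$ are mutually orthogonal. Also
$$v_k^*v_k=e_E-\sum_{l<k}s_i^le_{E\setminus\{i\}}s_i^{*l}.$$
The subtracted terms lie in $e_FA_{E\setminus\{i\}}e_F$. By induction, $\tau(v_kv_k^*)=\tau(e_E)$ for all $k$. Boundedness forces $\tau(e_E)=0$.

(b) Since $pAp$ is unital, it suffices to treat a simple unital quotient $\varphi:pAp\to R$. Choose $F$ minimal with $\varphi(pA_Fp)\ne0$. Then $R$ is a quotient of $H=pA_Fp/pA_{\partial F}p$, which is a nonzero hereditary subalgebra of $Q_F\otimes\mathcal K$.

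The ideal generated by $H$ is the image of $(L(p)\cap A_F)\otimes\mathcal K$. It is gauge invariant, so $H$ is full by Lemma 1(b). Thus $R$ is Morita equivalent to a nonzero quotient $R'$ of $B_F$. Both are unital, so $R$ is a full corner of a matrix algebra over $R'$.

Finally, $R'$ is generated by unitaries commuting up to scalars. By the Markov–Kakutani theorem, their inner automorphisms have a common invariant state. This state is a trace, and it induces a nonzero trace on $R$. ∎

Define the *support* of $p$ to be the smallest complex $\Delta$ with $p\in A_\Delta\otimes\mathcal K$. By (4), a projection in $A_\Delta\otimes\mathcal K$ has support $\Delta\neq\{\emptyset\}$ exactly when its image in $Q_F\otimes\mathcal K$ is nonzero for every facet $F$.

**Proposition 3.** *Let $p\ne0$ have support $\Delta$. Then $L(p)=A_\Delta$, and $pA_{\Delta^\circ}p$ is stable (possibly zero).*

*Proof.* Let $F$ be a facet. The image of $L(p)$ in $Q_F$ is nonzero and invariant, so it is all of $Q_F$. Hence $e_F\in L(p)+A_{\Delta\setminus\{F\}}$. Compressing by $e_F$ gives
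$$e_F\in e_FL(p)e_F+e_FA_{\partial F}e_F.$$
If $e_F\notin L(p)$, Lemma 2(b) gives a tracial state on $e_FAe_F$ that kills the first summand. It kills the second by Lemma 2(a), a contradiction. Thus $L(p)=A_\Delta$.

For stability we use Robert's theorem [Ro], which builds on work of Ortega, Perera and Rørdam: *a σ-unital C\*-algebra of finite nuclear dimension is stable if and only if it has no nonzero bounded traces and no nonzero unital quotients.* By Lemma 1(c), this applies to $H=pA_{\Delta^\circ}p$.

A bounded trace $\tau$ on the ideal $H$ extends to a bounded trace on $pAp$, and then to matrices over $pAp$. Since $L(p)=A_\Delta$, each $e_F$ with $F$ a facet is equivalent to a subprojection of some $p^{\oplus l}$. Transporting $\tau$ to $e_FAe_F$ and applying Lemma 2(a), we see that $\tau$ vanishes on the resulting copies of $e_E$, for all $E\subsetneq F$. As $F$ varies, these copies generate the ideal $M_l(H)$. Hence $\tau=0$ on $H$.

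A surjection from $H$ onto a nonzero unital algebra extends to $pAp$. Lemma 2(b) would then produce a nonzero bounded trace on $H$. So there is no such quotient, and $H$ is stable. ∎

## 4. Lifting and comparing projections

The argument in this section is a variant of Milnor's patching argument. Fix $\Delta\ne\{\emptyset\}$ and put
$$C=A_\Delta\otimes\mathcal K,\qquad J=A_{\Delta^\circ}\otimes\mathcal K,\qquad \pi:C\to C/J=\bigoplus_{F\text{ facet}}Q_F\otimes\mathcal K.$$
By Proposition 3, a projection $p\in C$ is full exactly when every component of $\pi(p)$ is nonzero.

Both $C$ and $J$ contain full projections, namely direct sums of the $e_F$. By Brown's theorem [Br], they are stabilisations of unital algebras. In particular, their $K_0$-groups are the Grothendieck groups of their projection monoids.

If $p\in C$ is full, then $pJp$ is a stable full hereditary subalgebra of $J$, and Brown's theorem gives $pJp\cong J$. Consequently:

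$(*)$ *$pJp$ has an approximate unit of projections, and every projection of $J$ is equivalent to one in $pJp$.*

Let $p,p'\in C$ be projections. An equivalence $v:\pi(p)\to\pi(p')$ defines a relative K-theory class and hence, by excision, an index $\operatorname{ind}v\in K_0(J)$ [HR, §4.3]. We use these standard properties:

* The index is additive under composition, and its image in $K_0(C)$ is $[p]-[p']$.
* If $p=p'$, it is $\partial[v]$, where $\partial:K_1(C/J)\to K_0(J)$ is the index map.
* If $v$ lifts to a partial isometry $w\in p'Cp$, it is $[p-w^*w]-[p'-ww^*]$.

**Lemma 4.** *Let $p\in C$ be a full projection.*

(a) *For every $y\in K_0(J)$ there are a full projection $p'$ and an equivalence $\pi(p)\to\pi(p')$ of index $y$.*

(b) *For any projection $p'\in C$, every $v\in\pi(p'Cp)$ with $v^*v=\pi(p)$ lifts to a partial isometry in $p'Cp$.*

(c) *If some equivalence $\pi(p)\to\pi(p')$ has index zero, then $p\sim p'$.*

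*Proof.* (a) By $(*)$, write $y=[f]-[f']$ with projections $f,f'\in J$ and $f\le p$. Take $p'=(p-f)\oplus f'$.

(b) Choose a lift $a\in p'Cp$. Then $p-a^*a\in pJp$. By $(*)$ there is a projection $f\in pJp$ with
$$\|(p-f)(p-a^*a)(p-f)\|<1.$$
Put $b=a(p-f)$. Then $b^*b$ is invertible in $(p-f)C(p-f)$, and $w=b(b^*b)^{-1/2}$ is the required lift.

(c) Lift the equivalence to $w$ by (b). Put $f=p-w^*w$ and $f'=p'-ww^*$. Since $[f]=[f']$ in $K_0(J)$, we have $f\oplus h\sim f'\oplus h$ for some projection $h\in J$. The projection $w^*w$ is full, since it has the same image as $p$. By $(*)$ we may therefore assume $h\le w^*w$. Then
$$p=(f+h)+(w^*w-h)\sim(f'+whw^*)+w(w^*w-h)w^*=p'.\qquad∎$$

**Proposition 5.** *Let $\bar p\in C/J$ be a projection with all components nonzero, and let $x\in K_0(C)$ satisfy $\pi_*x=[\bar p]$. Then there is a projection $p\in C$ with $[p]=x$ and $\pi(p)\sim\bar p$. The equivalence classes of such projections are in bijection with*
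$$K_1(C/J)\big/\big(\pi_*K_1(C)+\Gamma\big),$$
*where $\Gamma$ is the group of classes of unitaries in $\bar p(C/J)\bar p$.*

*Proof.* Write $x=[p_2]-[p_1]$. After adding a large multiple of a full projection to both, we may assume that $p_1$ is full and $\bar p\oplus\pi(p_1)\sim\pi(p_2)$. By Lemma 4(b), the resulting embedding of $\pi(p_1)$ in $\pi(p_2)$ lifts to a partial isometry $w\in p_2Cp_1$.

The projection $p_2-ww^*$ has image equivalent to $\bar p$, so it is full. Its class is $x+[p_1-w^*w]$, and $p_1-w^*w\in J$. Lemma 4(a) corrects the class to $x$. This proves existence.

Fix one solution $p$. For any solution $p'$, choose an equivalence $v:\pi(p)\to\pi(p')$. Then
$$\operatorname{ind}v\in\ker\big(K_0(J)\to K_0(C)\big)=\operatorname{im}\partial.$$
As $v$ varies, its index runs through exactly one coset of $\partial\Gamma$. Equivalences in $C$ have index zero, so this coset depends only on the equivalence class of $p'$.

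Every coset in $\operatorname{im}\partial/\partial\Gamma$ occurs, by Lemma 4(a). If $p'$ and $p''$ give the same coset, additivity provides an equivalence $\pi(p')\to\pi(p'')$ of index zero. Then $p'\sim p''$ by Lemma 4(c). Finally, $\ker\partial=\pi_*K_1(C)$ identifies $\operatorname{im}\partial/\partial\Gamma$ with the stated group. ∎

## 5. Proof of Theorem C

We first identify the K-groups in Proposition 5. We compare deformations one stratum at a time, as Neshveyev and Tuset do for quantum homogeneous spaces [NT].

**Proposition 6.** *There are isomorphisms $K_*(A_\Delta)\cong K^*(U_\Delta)$, compatible with inclusions of complexes, under which the quotient map onto $Q_F$ induces $\rho_F$ for each facet $F$.*

*Proof.* Call a C\*-algebra $R$ *filtered* if it has ideals $R_F$, $F\subset I$, with $R_\emptyset=0$, $R_I=R$ and $R_E\cap R_F=R_{E\cap F}$. Formula (4) holds in any filtered algebra.

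Suppose a filtration-preserving homomorphism induces K-theory isomorphisms on all strata. Removing one facet at a time and applying the five lemma, we see that it does so on every $R_\Delta$, compatibly with inclusions and quotient maps. We connect $A$ to $C(X)$ by a chain of such homomorphisms.

*Step 1: removing the twist.* Let $\tilde S$ be the universal algebra generated by a central unital copy of $C[0,1]$ and isometries satisfying (1), with $\lambda_{ij}$ replaced by the function $e^{2\pi it\theta_{ij}}$. The proof of Lemma 1(a) shows that the $e_F$ define a filtration of $\tilde S^G$. Evaluation at $t$ is a filtration-preserving map onto the algebra with parameter $t\theta$.

The full corner cut by $e_F$ from the $F$-stratum of $\tilde S^G$ is generated by $C[0,1]$ and $d_F$ unitaries that commute up to functions of $t$. It is therefore an equivariant quotient of the corresponding iterated crossed product $C[0,1]\rtimes\mathbb Z\rtimes\dots\rtimes\mathbb Z$. The quotient map is injective on the gauge-fixed algebra $C[0,1]$, by Lemma 1(b) applied at each $t$. Hence it is injective.

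By naturality of the Pimsner–Voiculescu sequence, each evaluation of this crossed product is a K-theory isomorphism. Evaluating at $0$ and $1$ reduces us to $\theta=0$. On the corners, this is Elliott's isomorphism $K^*(\mathbb T^F/G)\cong K_*(B_F)$.

*Step 2: passing to the classical disc.* Let $\mathcal T$ be the Toeplitz algebra. We use the quantum discs of [KL]. For $0\le t<1$, define $z_t\in\mathcal T$ by
$$z_t\xi_k=(1-t^{k+1})^{1/2}\xi_{k+1}.$$
This is a norm-continuous family of contractions. Each has symbol the coordinate function, and $\|z_t^*z_t-z_tz_t^*\|=1-t$.

Let $\mathcal D\subset C(D)\oplus C_b([0,1),\mathcal T)$ be generated by $1$, the element $Z=(z,(z_t)_t)$, and the ideal $C_0([0,1),\mathcal T)$. It carries the rotation action of the circle. Modulo this ideal, $Z$ is a normal contraction that maps to $z\in C(D)$. So there is an exact sequence
$$0\to C_0([0,1),\mathcal T)\to\mathcal D\xrightarrow{\mathrm{ev}_1}C(D)\to0.$$
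The ideal is contractible. Hence $K_0(\mathcal D)=\mathbb Z[1]$ and $K_1(\mathcal D)=0$. Both $\mathrm{ev}_1$ and $\mathrm{ev}_0:\mathcal D\to\mathcal T$ are thus K-theory isomorphisms.

Taking symbols for $t<1$ and boundary values at $t=1$ gives a surjection $\mathcal D\to C([0,1]\times\mathbb T)$; continuity is checked on the generators. Let $\mathcal J$ be its kernel. By the five lemma, the maps
$$\mathcal K\xleftarrow{\mathrm{ev}_0}\mathcal J\xrightarrow{\mathrm{ev}_1}C_0(\mathring D)$$
are K-theory isomorphisms. We normalise the Bott generator so that it corresponds to a rank-one projection.

Now filter $\mathcal D^{\otimes I}/\mathcal J^{\otimes I}$ by the images of $\mathcal D^{\otimes F}\otimes\mathcal J^{\otimes(I\setminus F)}$. The evaluations give equivariant filtration-preserving maps to $\mathcal T^{\otimes I}/\mathcal K^{\otimes I}$, which is $S$ at $\theta=0$, and to $C(\partial(D^I))$. All these algebras are separable and of type I. The $F$-stratum of the source is
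$$C([0,1]\times\mathbb T)^{\otimes F}\otimes\mathcal J^{\otimes(I\setminus F)}.$$

Taking $U(1)$-fixed points is exact. On this stratum it deletes the circle factor indexed by $\min F$, since evaluation at $1$ gives $(C(\mathbb T)\otimes R)^{U(1)}\cong R$, naturally in the $U(1)$-algebra $R$. For either $G$, the maps on strata are therefore tensor products of K-theory isomorphisms. The Künneth theorem shows that they are K-theory isomorphisms, and identifies the resulting map $K^*(X_F)\to K_*(Q_F)$ with Bott periodicity. ∎

We also need two standard facts about a noncommutative torus $R$ of dimension $n$, with canonical trace $\tau$.

**(T1)** If $R$ is not rational, then $E\mapsto[E]$ is a bijection from isomorphism classes of nonzero modules onto $\{y\in K_0(R):\tau(y)>0\}$ [Ri2, Theorems 6.1 and 7.1].

**(T2)** If $R$ is rational, it is the algebra of sections of $\operatorname{End}W$ for a vector bundle $W$ on $\mathbb T^n$. The algebra bundle $\operatorname{End}W$ becomes trivial on a finite cover.

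For (T2), the normal form for integral alternating forms expresses $R$ as a tensor product of rational rotation algebras and copies of $C(\mathbb T)$. For rational rotation algebras, see [Ri1].

**Lemma 7.** *If $R$ is not rational, or if $n\le2$, then the conclusion of (T1) holds and $\Gamma(E)=K_1(R)$ for every $E\ne0$.*

*Proof.* Suppose $R$ is not rational, and let $y\in K_1(R)$. The algebra $R\otimes C(\mathbb T)$ is also a non-rational torus. The class
$$([E],y)\in K_0(R)\oplus K_1(R)=K_0(R\otimes C(\mathbb T))$$
has positive trace. By (T1) it is represented by a bundle of $R$-modules over the circle, and the fibre is isomorphic to $E$. The clutching automorphism has class $y$.

If $R$ is rational and $n\le2$, use (T2). Vector bundles on $\mathbb T^n$ of positive rank are classified by their rank and an arbitrary first Chern class. Each has a trivial line summand. Automorphisms of that summand give all of $K^1(\mathbb T^n)=[\mathbb T^n,U(1)]$. ∎

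*Proof of Theorem C.* Represent $M$ by a projection $p$ with support $\Delta$. Let $x(M)$ be its class in $K_0(A_\Delta)\cong K^0(U_\Delta)$. Let $M_F$ be the $B_F$-module that corresponds, under Lemma 1(b), to the image of $p$ in $Q_F\otimes\mathcal K$. Parts 1 and 2 follow from Propositions 5 and 6, since $\Gamma=\bigoplus_F\Gamma(E_F)$. Part 3 then follows from Lemma 7. ∎

## 6. Proof of Theorem A

The map $\chi$ is a Hilbert polynomial. Counting ranks on homogeneous subspaces is an idea familiar from Toeplitz quantisation; compare [Ha].

Formula (3) also defines isometries on $\ell^2(\mathbb N^I)$. They satisfy (1), except that $\prod_i\varepsilon_i$ has rank one. So they define a homomorphism from $S$ to the Calkin algebra. Put $H_k=\operatorname{span}\{\xi_\mu:|\mu|=k\}$, which has dimension $\binom{k+N}N$. Restriction to $P$ gives a homomorphism
$$P\to\prod_k B(H_k)\Big/\bigoplus_kB(H_k).$$

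A projection over the right-hand algebra lifts to a sequence of projections. For large $k$, their ranks depend only on its equivalence class. We obtain a homomorphism $\chi$ from $K_0(P)$ to the group of integer sequences modulo eventually zero sequences.

Counting multi-indices supported in $F$ gives
$$\chi[e_F]=\binom{k+|F|-1}{|F|-1}.$$
For $F_j=\{0,\dots,j\}$, $0\le j\le N$, these polynomials form a basis of $\mathrm{Pol}_N$. Since $K_0(P)\cong\mathbb Z^{N+1}$, it follows that $\chi$ is injective and that every element of its image has a nonzero multiple in $\mathrm{Pol}_N$. Such an element is a rational polynomial of degree at most $N$ that is integral for large $k$, so it lies in $\mathrm{Pol}_N$. Thus $\chi$ is an isomorphism onto $\mathrm{Pol}_N$, and the $[e_{F_j}]$ form a basis of $K_0(P)$.

*The positive cone.* If $p\ne0$, its support contains some $\{i\}$. By Proposition 3, $e_{\{i\}}$ is equivalent to a subprojection of some $p^{\oplus l}$. Hence $l\,\chi[p](k)\ge1$ for large $k$, and the leading coefficient is positive.

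Conversely, a class with positive leading coefficient has the form
$$r[e_{F_j}]+\sum_{i<j}a_i[e_{F_i}],\qquad r\ge1.$$
The projection $e_{F_j}^{\oplus r}$ is full in $P_{F_j}\otimes\mathcal K$, and the remaining sum comes from $K_0(P_{\partial F_j})$. Lemma 4(a) realises the class by a nonzero projection.

*The line bundles.* For every $m$ there is a column $v$ with entries in $L_m$ and $v^*v=1$. For $m\ge0$, take $v=s_0^m$. For $m=-1$, take $v_i=s_i^*\prod_{j>i}\varepsilon_j$, as in [HNPSZ]; the sum $\sum_i v_i^*v_i$ telescopes to $1$. For $m<-1$, take the column of all $|m|$-fold products of these entries. If $v$ has length $l$, then $a\mapsto av^*$ is an isomorphism $L_m\to P^l\,vv^*$.

The same formulas define operators $v_{(k)}:H_{k-m}\to H_k^{\oplus l}$ with $\|v_{(k)}^*v_{(k)}-1\|\to0$. For large $k$ they are injective, and their range projections lift $vv^*$. Hence $\chi[L_m](k)=\dim H_{k-m}$, as claimed. ∎

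## 7. Proof of Theorem B and the Corollary

We have $\sigma_*K_0(A)=\mathbb Z[1]$. For $S$ this holds because $K_0(S)=\mathbb Z[1]$. For $P$ it holds because $\sigma(e_{F_j})=0$ for $j<N$.

Moreover $\sigma_*K_1(A)=0$. By Proposition 6, this map is the restriction $K^1(X)\to K^1(\mathbb T^I/G)$. It vanishes because $K^1(\mathbb CP^N)=0$, and because the inclusion $\mathbb T^{N+1}\subset S^{2N+1}$ is null-homotopic for $N\ge1$.

A module of positive rank has nonzero symbol, so its support is the full simplex on $I$. Theorem C therefore gives
$$\mathcal M(x)\cong\coprod_{E}K_1(B)/\Gamma(E),\tag{5}$$
where $E$ runs over the isomorphism classes of $B$-modules with $[E]=r[1]$. Part 1 follows from Lemma 7.

Suppose $B$ is rational. Choose $W$ as in (T2); it has rank $q$. Put $m=rq$. By Morita equivalence, $E$ in (5) runs over the rank-$m$ bundles on $\mathbb T^d$ that are stably isomorphic to $W^{\oplus r}$. Consider
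$$\operatorname{Map}(\mathbb T^d,BU(m))\to\operatorname{Map}(\mathbb T^d,BU).$$
On fundamental groups based at $E$, this is the natural map $\pi_0\operatorname{Aut}E\to K^1(\mathbb T^d)$, with image $\Gamma(E)$. The exact homotopy sequence identifies (5) with the set of components of the homotopy fibre over $W^{\oplus r}$. That fibre is the nonempty space of sections of a fibration over $\mathbb T^d$ with fibre $U/U(m)$.

Since $U/U(m)$ is $2m$-connected, the space of sections is connected when $d\le2m$. This proves the first half of part 2.

Now let $d\ge2m+1$. By (5), it suffices to show that $\Gamma(W^{\oplus r})$ has infinite index in $K^1(\mathbb T^d)$. Choose a finite covering $c:\mathbb T^d\to\mathbb T^d$ that trivialises $\operatorname{End}W$. Then $c^*W\cong\ell^{\oplus q}$ for a line bundle $\ell$. The map $y\mapsto[\ell]^{-1}c^*y$ is an automorphism of $K^1(\mathbb T^d)\otimes\mathbb Q$. It sends $\Gamma(W^{\oplus r})$ into the classes of maps $\mathbb T^d\to U(m)$.

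The degree-$(2m+1)$ Chern character vanishes on these classes. Indeed, it is a multiple of the desuspension of $c_{m+1}$ of a rank-$m$ bundle on the suspension of $\mathbb T^d$. But it maps $K^1(\mathbb T^d)\otimes\mathbb Q$ onto $H^{2m+1}(\mathbb T^d;\mathbb Q)\ne0$. So the index is infinite, proving part 2.

If $B$ is commutative, take $W$ trivial of rank one. The fibration is then trivial, and its set of homotopy classes of sections is $[\mathbb T^d,U/U(r)]$. Finally $U/U(1)\cong SU$, and
$$[\mathbb T^d,SU]=\ker\big(\det:K^1(\mathbb T^d)\to H^1(\mathbb T^d;\mathbb Z)\big)\cong\mathbb Z^{2^{d-1}-d}.$$
This proves part 3. ∎

*Proof of the Corollary.* The coefficient of $m^j$ in $\binom{k-m+N}N$ is a polynomial in $k$ of degree exactly $N-j$. These coefficients are linearly independent. By Theorem A, the two sums have the same $K_0$-class exactly when the stated power sums agree.

Suppose they agree. If $r\le N$, Newton's identities show that the multisets $\{a_i\}$ and $\{b_i\}$ coincide. If $r>N$, both modules have rank $r>d$, so they are isomorphic by Theorem B. ∎

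## 8. Explicit lists

Suppose $\Delta$ is a graph, meaning that its members have at most two elements. Then Theorem C(3) applies for every $\theta$. We compute $K_0(A_\Delta)$ from
$$0\to\bigoplus_{\text{vertices }i}Q_{\{i\}}\to A_\Delta\to\bigoplus_{\text{edges }ij}Q_{\{i,j\}}\to0.$$

**Projective spaces.** Here $B_{\{i\}}=\mathbb C$ and $B_{\{i,j\}}=C(\mathbb T)$. The generator $u_iu_j^*$ lifts to the partial isometry $s_is_j^*e_{\{i,j\}}$, whose index is $[e_{\{i\}}]-[e_{\{j\}}]$. Hence
$$K_0(P_\Delta)\cong\mathbb Z^{\text{edges}}\oplus H_0(\Delta;\mathbb Z).$$
The modules with support $\Delta$ are therefore classified by:

* a positive integer for each edge;
* an integer for each connected component, required to be positive when the component is an isolated vertex.

**Spheres.** Use the classical model of Proposition 6. The group $K_0(B_{\{i,j\}})$ has basis $[1]$ and $\beta_{ij}=[z_i][z_j]=-\beta_{ji}$. By [El], $\tau(\beta_{ij})=\theta_{ij}$, after changing the sign of all the $\beta_{ij}$ if necessary.

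The boundary maps come from that of the pair $(D,\mathbb T)$ by taking products:
$$\partial[z_i]=\pm[e_{\{j\}}],\qquad\partial[z_j]=\pm[e_{\{i\}}],\qquad\partial[1]=0,\qquad\partial\beta_{ij}=\pm([u_j]-[u_i]).$$
The last sign is independent of the edge. So a family $(r_{ij}[1]+c_{ij}\beta_{ij})$ lifts to $K_0(S_\Delta)$ exactly when $c$ is a 1-cycle. The lift is unique apart from the contributions of isolated vertices.

The modules with support $\Delta$ are therefore classified by:

* a positive integer for each isolated vertex;
* an integral 1-cycle $c$ of $\Delta$;
* an integer $r_{ij}$ for each edge, subject to $r_{ij}+c_{ij}\theta_{ij}>0$.

For $N\le2$, every complex other than the full simplex is a graph. These lists then contain all nonzero modules of rank zero, and Theorem B supplies the rest. Over $P$, modules of positive rank are determined by their Hilbert polynomials. Over $S$ they are all free, except when $N=2$, $\theta$ is integral and the rank is one; in that case they are parametrised by $\mathbb Z$.
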